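\documentclass[a4paper,11pt,reqno,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[Uniqueness and non-uniqueness for the FST equations]{Uniqueness and non-uniqueness in the\\ electrodynamic two-body problem\\ on a straight line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two like charges on a straight line that interact through half-advanced, half-retarded fields obey the Fokker-Schwarzschild-Tetrode (FST) equations. Global solutions are known to exist for all asymptotic data in the remote past. We show that these data determine the solution if the relative velocity is small, and at any given relative velocity if one charge is sufficiently heavy. In general they do not: for equal or nearly equal masses and sufficiently high energy, all asymptotic data admit at least five global solutions. Five is the number predicted for equal masses by Klimenko, Nikitin and Urazmetov on numerical grounds. We also prove that for Newtonian Cauchy data both existence and uniqueness can fail.

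\medskip
\noindent\textbf{Keywords:} Fokker-Schwarzschild-Tetrode equations; Wheeler-Feynman electrodynamics; state-dependent delay; uniqueness; symmetry breaking
\end{abstract}

\maketitle

\section{Introduction}

In the electrodynamics of Fokker, Schwarzschild and Tetrode (FST), later developed by Wheeler and Feynman \cite{WF}, each charge responds to half the sum of the advanced and retarded fields of the others. For two like charges on a straight line, with positions $a(t)>b(t)$ and the speed of light set to one, the equations of motion are
\begin{equation}\label{FST}
\begin{split}
\frac{d}{dt}\frac{\dot a(t)}{\sqrt{1-\dot a(t)^2}}&=\frac{\kappa_a}2\sum_\pm\frac{1\mp\dot b(t_2^\pm)}{1\pm\dot b(t_2^\pm)}\,\frac1{(a(t)-b(t_2^\pm))^2},\\
\frac{d}{dt}\frac{\dot b(t)}{\sqrt{1-\dot b(t)^2}}&=-\frac{\kappa_b}2\sum_\pm\frac{1\pm\dot a(t_1^\pm)}{1\mp\dot a(t_1^\pm)}\,\frac1{(a(t_1^\pm)-b(t))^2}.
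\end{split}
\end{equation}
The constants $\kappa_a,\kappa_b>0$ are inversely proportional to the masses, and the advanced and retarded times solve
\begin{equation}\label{times}
t_1^\pm=t\pm\big(a(t_1^\pm)-b(t)\big),\qquad t_2^\pm=t\pm\big(a(t)-b(t_2^\pm)\big).
\end{equation}
A \emph{global solution} is a pair $a>b$ of $C^2$ functions on $\mathbb R$ with $|\dot a|,|\dot b|<1$ such that, for every $t$, the times \eqref{times} exist and \eqref{FST} holds.

Since the forces depend on both the past and the future, it is not clear which data single out a solution. One candidate is the behavior in the remote past. For such data the following was proved by Bauer \cite{Bauer}, and by a different method by Bauer, Deckert, D\"urr and Hinrichs \cite{BDDH}.

\begin{theorem}[Existence for asymptotic data]\label{known}
For all $a_*,b_*\in\mathbb R$ and $-1<V_a<V_b<1$ there is a global solution such that, as $t\to-\infty$,
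\begin{equation}\label{asym}
a(t)=a_*+V_at-\eta_1\ln|t|+O\Big(\frac{\ln|t|}{|t|}\Big),\quad
b(t)=b_*+V_bt+\eta_2\ln|t|+O\Big(\frac{\ln|t|}{|t|}\Big),
\end{equation}
where
\[
\eta_1=\kappa_a\frac{(1-V_a^2)^{3/2}(1-V_b^2)}{(V_a-V_b)^2},\qquad
\eta_2=\kappa_b\frac{(1-V_b^2)^{3/2}(1-V_a^2)}{(V_a-V_b)^2}.
\]
\end{theorem}

Both proofs rest on compactness and leave open whether the \emph{asymptotic data} $(a_*,b_*,V_a,V_b)$ determine the solution. Theorem~\ref{main} below shows that they do for slow collisions and for large mass ratios, and that they do not for fast collisions of nearly equal masses.

The rigorous results on uniqueness known to us concern other data. Driver \cite{Driver} proved existence and uniqueness for identical charges that move mirror-symmetrically and are at rest, far apart, at $t=0$; see also \cite{HD}. Deckert and Hinrichs \cite{DH} showed that a solution can be reconstructed from suitable finite strips of both trajectories. They also proved global existence for arbitrary Newtonian Cauchy data, that is, positions and velocities at one instant, for the purely retarded equations and for a time-symmetric toy model. They left the same question for \eqref{FST} open. Theorem~\ref{cauchy} below answers it in the negative.

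More has been observed numerically, for equal masses. Andersen and von Baeyer \cite{AB} computed the symmetric solutions up to a center-of-mass velocity of about $0.95$. Klimenko, Nikitin and Urazmetov \cite{KNU} found that along this branch the distance of closest approach has a positive minimum, and that two asymmetric solutions split off at velocity $0.937$. In \cite[Appendix B]{KNU} they constructed formal infinite-energy limits by gluing together solutions of the solvable model of Rudd and Hill \cite{RH}, in which one charge feels only the retarded field and the other only the advanced field. They solved the gluing conditions numerically and conjectured a second bifurcation, which would give five solutions. The limit problem \eqref{limit} below is theirs. Our contribution at high energy is to derive it from uniform estimates on exact solutions, and to deduce that five exact solutions exist at finite energy.

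The strategy is as follows. The charges interact along right-moving and along left-moving light rays, and we give these two interactions independent weights $k$ and $\ell$. A continuation theorem yields a connected set of solutions that joins the case $k=0$ to the case $\ell=0$. Along it, a Lorentz invariant quantity $\xi$, which measures the asymmetry between past and future, runs from $1$ to $-1$. At high energy and fixed $\xi$ the ratio $\ell/k$ can be computed, and $\ell-k$ turns out to change sign at least five times. Each sign change produces a solution of \eqref{FST}. The uniqueness statement is proved separately, by a perturbation argument.

Section~\ref{sec2} introduces the weighted equations and derives their balance laws and the asymptotic behavior of all solutions. Section~\ref{sec3} contains the main results and their proofs, with the two longest arguments deferred to Sections~\ref{secuni} and~\ref{sechigh}.

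\section{Balance laws and asymptotic behavior of global solutions}\label{sec2}

Throughout, $r:=a-b$. The letters $c,C$ denote positive constants that may change from line to line, and $f\asymp g$ means that $f/g$ lies between two such constants. We begin with a variant of \cite[Lemma 2.1]{DH}.

\begin{lemma}\label{gap}
Let $a>b$ be $C^1$ trajectories with speeds at most $V<1$, and let $D_i^\pm:=|t_i^\pm-t|$. Then
\[
D_2^\pm=\frac{r(t)}{1\pm\int_0^1\dot b(t\pm sD_2^\pm)\,ds},\qquad
D_1^\pm=\frac{r(t)}{1\mp\int_0^1\dot a(t\pm sD_1^\pm)\,ds}.
\]
Moreover, $r(t')\asymp r(t)$ for all $t'$ between $t$ and $t_i^\pm$, with constants depending only on $V$.
\end{lemma}

\begin{proof}
The formulas follow from \eqref{times} and the fundamental theorem of calculus. They give $r(t')\le r(t)+2D_i^\pm\le Cr(t)$. For $t'$ between $t$ and $t_2^\pm$ we have $a(t)-b(t')\ge|t'-t|$ and $a(t)-b(t')\ge r(t)-|t'-t|$. Hence
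\[
r(t')\ge a(t)-b(t')-V|t'-t|\ge(1-V)\big(a(t)-b(t')\big)\ge\tfrac12(1-V)r(t).
\]
The case of $t_1^\pm$ is the same.
\end{proof}

We pass to light-cone coordinates $u=t-x$, $v=t+x$. For a global solution, $\dot a$ increases and $\dot b$ decreases. So $u$ is unbounded below on the world line of $a$ and unbounded above on that of $b$. Since the times \eqref{times} exist, both world lines have the same range of $u$, which is therefore $\mathbb R$. The same holds for $v$. The world lines are thus graphs $v=A(u)$ and $v=B(u)$ of increasing diffeomorphisms $A>B$ of $\mathbb R$. We call their inverses $\alpha$ and $\beta$. With the rapidities $\theta_a=\artanh\dot a$ and $\theta_b=\artanh\dot b$, put
\[
y=e^{\theta_a},\quad p=e^{-\theta_a},\quad z=e^{\theta_b},\quad q=e^{-\theta_b},\qquad R(u)=A(u)-B(u),\quad S(v)=\beta(v)-\alpha(v).
\]
We regard $y,p$ as functions on the world line of $a$ and $z,q$ as functions on that of $b$. Unless stated otherwise, $y,z$ are parametrized by $u$ and $p,q$ by $v$. Then
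\[
A'=y^2,\quad B'=z^2,\quad \alpha'=p^2,\quad\beta'=q^2,
\]
and the proper times satisfy $d\tau_a=y\,du=p\,dv$ and $d\tau_b=z\,du=q\,dv$.

A point of $a$ shares its coordinate $u$ with the retarded point of $b$, and its coordinate $v$ with the advanced point of $b$. The corresponding spatial distances are $R/2$ and $S/2$. With $m_a:=1/(2\kappa_a)$ and $m_b:=1/(2\kappa_b)$, equations \eqref{FST} are therefore the case $k=\ell=1$ of the \emph{weighted system}
\begin{equation}\label{W}
m_a\frac{d\theta_a}{d\tau_a}=k\frac{z^2}{R^2}+\ell\frac{q^2}{S^2},\qquad
-m_b\frac{d\theta_b}{d\tau_b}=k\frac{y^2}{R^2}+\ell\frac{p^2}{S^2}.
\end{equation}
Here $k,\ell\ge0$ and $k+\ell>0$. The terms containing $R$ are evaluated at the $u$-coordinate of the point in question, and those containing $S$ at its $v$-coordinate. By a solution of \eqref{W} we always mean a pair of increasing $C^2$ diffeomorphisms $A>B$ of $\mathbb R$. In terms of the measures
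\begin{align*}
d\mu&=k\frac{y^2z^2}{R^2}\,du,& d\nu_a&=\ell\frac{q^2}{S^2}\,dv,& d\nu_b&=\ell\frac{p^2}{S^2}\,dv,\\
d\mu^*&=\ell\frac{p^2q^2}{S^2}\,dv,& d\nu^*_a&=k\frac{z^2}{R^2}\,du,& d\nu^*_b&=k\frac{y^2}{R^2}\,du,
\end{align*}
the equations along the two world lines read
\begin{equation}\label{meas}
\begin{aligned}
m_a\,dy&=d\mu+d\nu_a,&\qquad -m_b\,dz&=d\mu+d\nu_b,\\
-m_a\,dp&=d\mu^*+d\nu_a^*,& m_b\,dq&=d\mu^*+d\nu_b^*.
\end{aligned}
\end{equation}
Since $S'=q^2-p^2$ and $R'=y^2-z^2$, we also have
\begin{equation}\label{exact}
d\nu_a-d\nu_b=-d(\ell/S),\qquad d\nu_a^*-d\nu_b^*=d(k/R).
\end{equation}

Besides translations, we use the following symmetries of \eqref{W}.
\begin{itemize}
\item A \emph{boost} $(u,v)\mapsto(\lambda u,v/\lambda)$ divides $y,z$ and the unstarred measures by $\lambda$, and multiplies $p,q$ and the starred measures by $\lambda$.
\item A \emph{dilation} multiplies $k$ and $\ell$ by a common factor and leaves the measures unchanged. Also, $m_a,m_b,k,\ell$ may all be multiplied by a common factor.
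\item \emph{Time reversal} $(u,v)\mapsto(-v,-u)$ exchanges $y\leftrightarrow p$, $z\leftrightarrow q$, $R\leftrightarrow S$, $k\leftrightarrow\ell$, and each measure with its starred version.
\item \emph{Point reflection} $(u,v)\mapsto(-u,-v)$ exchanges the two charges and keeps $k$ and $\ell$.
\end{itemize}
We write $|\cdot|$ for the total mass of a measure, and $y_\pm,z_\pm,p_\pm,q_\pm$ for the limits as $t\to\pm\infty$. The next lemma is a form of the conservation laws of \cite{WF}.

\begin{lemma}\label{balance}
For every solution of \eqref{W} the rapidities are bounded and $r\asymp1+|t|$, with constants depending on the solution. The functions $R$ and $S$ are strictly convex and tend to infinity at both ends. Furthermore, $|\nu_a|=|\nu_b|=:|\nu|$, $|\nu_a^*|=|\nu_b^*|=:|\nu^*|$, and
\begin{equation}\label{cons}
\begin{split}
m_a(y_+-y_-)&=m_b(z_--z_+)=|\mu|+|\nu|,\\
m_a(p_--p_+)&=m_b(q_+-q_-)=|\mu^*|+|\nu^*|.
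\end{split}
\end{equation}
Finally, $z_-/y_-=y_+/z_+=e^\Theta$ for some $\Theta>0$.
\end{lemma}

\begin{proof}
By \eqref{meas} and \eqref{exact}, the quantity
\[
m_a\,y(\alpha(v))+m_b\,z(\beta(v))+\frac\ell{S(v)}+\mu\big([\alpha(v),\beta(v)]\big)
\]
does not depend on $v$. Its terms are nonnegative, so $y$ and $z$ are bounded. By time reversal, so are $p$ and $q$. Lemma~\ref{gap} now gives $\ddot r\asymp r^{-2}$. Thus $r$ is convex and cannot be bounded on a half-line, so $\dot r(-\infty)<0<\dot r(\infty)$ and $r\asymp1+|t|$. By Lemma~\ref{gap}, $R$ and $S$ tend to infinity as well, and their derivatives are strictly increasing. Integrating \eqref{exact} and \eqref{meas} gives the equality of the total masses and \eqref{cons}. Hence
\[
(m_ay+m_bz)(m_ap+m_bq)=m_a^2+m_b^2+2m_am_b\cosh(\theta_a-\theta_b)
\]
has the same limit at both ends. Together with the signs of $\dot r(\pm\infty)$ this proves the last claim.
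\end{proof}

We call $\Theta$ the \emph{relative rapidity} of the solution, and
\begin{equation}\label{xi}
\xi:=\frac{|\nu|}{|\mu|+|\nu|}-\frac{|\nu^*|}{|\mu^*|+|\nu^*|}\in[-1,1]
\end{equation}
its \emph{asymmetry}. Both are invariant under translations, boosts and dilations. Time reversal preserves $\Theta$ and changes the sign of $\xi$. Note that $\xi=1$ exactly if $k=0$, and $\xi=-1$ exactly if $\ell=0$.

The logarithmic asymptotics go back to \cite{Bauer}. We need them for every solution.

\begin{lemma}\label{asymlemma}
Every global solution of \eqref{FST} satisfies \eqref{asym} for exactly one choice of asymptotic data.
\end{lemma}

\begin{proof}
By Lemma~\ref{balance}, the velocities have limits $-1<V_a<V_b<1$ as $t\to-\infty$, and the accelerations are $O(t^{-2})$. So $\dot a-V_a$ and $\dot b-V_b$ are $O(1/|t|)$, and $r=(V_a-V_b)t+O(\ln|t|)$. By Lemma~\ref{gap}, all times between $t$ and $t_2^\pm$ are negative and comparable to $t$ when $-t$ is large, and
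\[
D_2^\pm=\frac{(V_a-V_b)t}{1\pm V_b}+O(\ln|t|).
\]
Inserting this into \eqref{FST} gives $\ddot a=\eta_1t^{-2}+O(|t|^{-3}\ln|t|)$. Two integrations yield the expansion of $a$, and $b$ is treated in the same way. The expansions clearly determine the data.
\end{proof}

\section{Main results and their proofs}\label{sec3}

Given asymptotic data, put
\[
\Theta=\artanh V_b-\artanh V_a,\qquad \varrho=\frac{\min\{m_a,m_b\}}{\max\{m_a,m_b\}}=\frac{\min\{\kappa_a,\kappa_b\}}{\max\{\kappa_a,\kappa_b\}}\in(0,1].
\]

\begin{theorem}[Uniqueness and non-uniqueness for asymptotic data]\label{main}
Let $N$ be the number of global solutions of \eqref{FST} with given asymptotic data.
\begin{enumerate}[(i)]
\item $N$ depends only on $\Theta$ and $\varrho$, and $N\ge1$.
\item For every $\Theta_1>0$ there is $\varepsilon_1>0$ such that $N=1$ whenever $\Theta\le\Theta_1$ and $\varrho\Theta\le\varepsilon_1$.
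\item There are $\varrho_0<1$ and $\Theta_0<\infty$ such that $N\ge5$ whenever $\varrho\ge\varrho_0$ and $\Theta\ge\Theta_0$. Five of these solutions have pairwise different asymmetries.
\end{enumerate}
\end{theorem}

Part (i) contains Theorem~\ref{known}, which our argument reproves along the way. Part (ii) covers all small $\Theta$, uniformly in the masses, and every fixed $\Theta$ once $\varrho$ is small. In (iii), at least four of the solutions have $\xi\neq0$, so they are not symmetric under time reversal in any Lorentz frame. We do not compute the thresholds, and we do not prove that $N$ is exactly five at high energy.

\begin{theorem}[Newtonian Cauchy data]\label{cauchy}
\leavevmode
\begin{enumerate}[(i)]
\item For every $V<1$ there is $c_V>0$ such that no global solution satisfies
\[
|\dot a(0)|,\,|\dot b(0)|\le V\quad\text{and}\quad a(0)-b(0)<c_V\min\{\kappa_a,\kappa_b\}.
\]
\item If $\varrho\ge\varrho_0$, there is $d>0$ such that at least two global solutions satisfy $a(0)=d$ and $b(0)=\dot a(0)=\dot b(0)=0$.
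\end{enumerate}
\end{theorem}

The proofs rest on four lemmata. The first is proved in Section~\ref{secuni}.

\begin{lemma}\label{uni}
For every $\Theta_1>0$ there is $\varepsilon_1>0$ with the following property. If $\Theta\le\Theta_1$ and $\varrho\Theta\le\varepsilon_1$, then any two global solutions of \eqref{FST} with incoming velocities $V_a=-\tanh\Theta$ and $V_b=0$ differ by a space-time translation.
\end{lemma}

Call a solution of \eqref{W} \emph{normalized} if $y(0)=z(0)=1$, $A(0)=1$ and $B(0)=-1$. Since $R$ has a minimum, at which $y=z$, every solution can be normalized by a translation, a boost and a dilation.

\begin{lemma}\label{cont}
For all $m_a,m_b,\Theta>0$ there is a connected family $Z$ of normalized solutions of \eqref{W} with relative rapidity $\Theta$, on which $\sigma:=\ell/(k+\ell)$ and $\xi$ are continuous and $\sigma$ takes the values $0$ and $1$.
\end{lemma}

\begin{proof}
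We use the continuation theorem of Leray-Schauder and Browder \cite{Browder}: if $\mathcal K$ is a nonempty closed convex subset of a Banach space and $T:[0,1]\times\mathcal K\to\mathcal K$ is continuous with relatively compact range, then $\{(\sigma,\theta):T(\sigma,\theta)=\theta\}$ contains a connected set that meets both $\sigma=0$ and $\sigma=1$. In this proof $c$ and $C$ depend only on $m_a,m_b,\Theta$.

Let $\mathcal K\subset C_b(\mathbb R)^2$ consist of the pairs $\theta=(\theta_a,\theta_b)$ of functions of $u$ such that $\theta_a$ and $-\theta_b$ are nondecreasing and vanish at $0$, and $\varphi:=\theta_a-\theta_b$ satisfies $\varphi(\infty)-\varphi(-\infty)\le2\Theta$. Each $\theta\in\mathcal K$ defines world lines
\[
A(u)=1+\int_0^ue^{2\theta_a},\qquad B(u)=-1+\int_0^ue^{2\theta_b}.
\]
With $\Phi(u):=\int_0^u\varphi\ge0$ we have $R\asymp1+\Phi$. Moreover, $S(A(u))=\int_{B(u)}^{A(u)}q^2\,dv$ and $S(B(u))=\int_{B(u)}^{A(u)}p^2\,dv$ are comparable to $R(u)$. Hence the functions
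\[
f_a=\frac y{m_a}\Big[(1-\sigma)\frac{z^2}{R^2}+\sigma\frac{q^2}{S^2}\circ A\Big],\qquad
f_b=\frac z{m_b}\Big[(1-\sigma)\frac{y^2}{R^2}+\sigma\frac{p^2}{S^2}\circ B\Big]
\]
are both comparable to $(1+\Phi)^{-2}$. For a number $L\ge2$ define
\[
\chi(u)=\min\Big\{1,\frac{L(1+\Phi(u))}{1+|u|}\Big\}^2,\qquad \lambda=\frac{2\Theta}{\int_{\mathbb R}\chi\,(f_a+f_b)},
\]
\[
T(\sigma,\theta)(u)=\lambda\Big(\int_0^u\chi f_a,\ -\int_0^u\chi f_b\Big).
\]
On $[-1,1]$ we have $\chi=1$ and $\Phi\le2\Theta$, so $\lambda\le C$. Also $\chi(f_a+f_b)\le CL^2(1+|u|)^{-2}$. Thus $T$ maps into $\mathcal K$, its range is relatively compact by the Arzel\`a-Ascoli theorem, and it is continuous by dominated convergence.

At a fixed point, $\varphi'\asymp\lambda\chi(1+\Phi)^{-2}$ and $\varphi(\infty)-\varphi(-\infty)=2\Theta$. Multiplying by $\varphi=\Phi'$ and integrating from $0$ gives $\varphi^2\le C\lambda$, so $\lambda\ge c$. Then $\varphi'\ge c$ on $[-1,1]$, and monotonicity of $\varphi$ yields $1+\Phi(u)\ge c(1+|u|)$, with $c$ independent of $L$. For large $L$ we conclude that $\chi\equiv1$ at every fixed point. So every fixed point is a normalized solution of \eqref{W} with $(k,\ell)=\lambda(1-\sigma,\sigma)$. By Lemma~\ref{balance} its relative rapidity is $\Theta$. The total masses in \eqref{xi}, written as integrals over $u$, are continuous on the set of fixed points by dominated convergence.
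\end{proof}

The next lemma describes a solution near the minimum of $S$. Let $M:=m_a+m_b$, let $v_0$ be the minimum point, and put
\[
S_0:=S(v_0),\qquad h:=p(v_0)=q(v_0).
\]
Then $p\le h\le q$ for $v\ge v_0$, and $q\le h\le p$ for $v\le v_0$. The counterparts of $S_0$ and $h$ under time reversal are $R_0:=\min R$ and the common value $h^*$ of $y$ and $z$ at the minimum point of $R$.

\begin{lemma}\label{kink}
Every solution of \eqref{W} has the following properties.
\begin{enumerate}[(a)]
\item $\nu_a(v\le v_0)\le m_a/h$, and $\nu_a(v\ge v_1)\le\ell/S(v_1)+m_b/h$ for $v_1\ge v_0$. Moreover,
\[
\frac\ell{S_0}\le|\nu|\le\frac\ell{S_0}+\frac Mh,\qquad |\nu^*|\le\frac k{R_0}+\frac M{h^*}.
\]
\item If $\ell>0$, then for all $s>0$
\[
\int_{v_0}^{v_0+s}p^2\,dv\le\frac{4m_a^2S_0^2}{\ell^2}\,s+\frac{2m_aS_0^2}{\ell h}.
\]
The same bound, with $m_b$ in place of $m_a$, holds for $\int_{v_0-s}^{v_0}q^2\,dv$.
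\item Let $(u_a,v_a)$ and $(u_b,v_b)$ be points on the world lines of $a$ and $b$ with $0\le u_b-u_a\le v_a-v_b$ and $v_b<v_a$. If $y(u_a),z(u_b)\le K$ for some $K\ge1$, then $\ell/S_0\le2K^3M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) At $v=v_0$ both $y$ and $z$ equal $1/h$. So \eqref{meas} gives $\nu_a(v\le v_0)\le m_a/h$ and $\nu_b(v\ge v_0)\le m_b/h$. By \eqref{exact}, $\nu_a(v\ge v_1)=\ell/S(v_1)+\nu_b(v\ge v_1)$. This proves the bounds on $\nu_a$ and $|\nu|$. The bound on $|\nu^*|$ follows by time reversal.

(b) For $v\ge v_0$ let $x:=\beta(v)-\beta(v_0)\ge h^2(v-v_0)$. Then $S(v)\le S_0+x$ and $d\nu_a=\ell\,dx/S^2$. Hence \eqref{meas} gives
\[
\frac1{p(v)}\ge\frac1h+\frac{\ell}{m_aS_0}\,\frac{x}{S_0+x}.
\]
Where $x\ge S_0$, this yields $p\le2m_aS_0/\ell$. Where $x\le S_0$, it yields $1/p\ge1/h+\ell h^2(v-v_0)/(2m_aS_0^2)$. Integrating the two resulting bounds on $p^2$ gives the two terms. Point reflection gives the statement for $q$.

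(c) On $[v_b,v_a]$ we have $p,q\ge1/K$. So the integrals $P$ of $p^2$ and $Q$ of $q^2$ over this interval are both at least $(u_b-u_a)/K^2$. Since $S(v_b)=u_b-u_a+P$ and $S(v_a)=u_b-u_a+Q$, the larger of these two values, $\bar S$, is at most $K^2(P+Q)$. By convexity $S\le\bar S$ on $[v_b,v_a]$. Therefore
\[
KM\ge\nu_a(v\le v_a)+\nu_b(v\ge v_b)\ge\frac{\ell(P+Q)}{\bar S^2}\ge\frac{\ell}{K^2\bar S}.
\]
Now integrate \eqref{exact} between $v_0$ and the endpoint at which $S=\bar S$. This bounds $\ell/S_0-\ell/\bar S$ by $\nu_a(v\le v_a)$ if the endpoint lies to the right of $v_0$, and by $\nu_b(v\ge v_b)$ otherwise. Hence $\ell/S_0\le K^3M+KM$.
\end{proof}

The last lemma is the core of the non-uniqueness proof. It is proved in Section~\ref{sechigh}.

\begin{lemma}\label{high}
There are $s_1\in(0,\frac17)$, $\varrho_0<1$ and $\Theta_0<\infty$ such that every solution of \eqref{W} with $m_a,m_b\in[\varrho_0,1]$ and $\Theta\ge\Theta_0$ satisfies
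\[
\xi=\tfrac17\ \Longrightarrow\ \ell<k,\qquad\qquad \xi=s_1\ \Longrightarrow\ \ell>k.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{1) Reduction and existence.} The translation by $(t_0,x_0)$ adds $(x_0-V_at_0,\,x_0-V_bt_0)$ to $(a_*,b_*)$. Since $V_a\ne V_b$, every pair $(a_*,b_*)$ is reached by exactly one translation. By Lemma~\ref{asymlemma}, $N$ is therefore the number of translation classes of solutions with incoming velocities $V_a,V_b$. Equivalently, $N$ is the number of solutions with relative rapidity $\Theta$, up to translations and boosts. By dilation and point reflection, it depends only on $\Theta$ and $\varrho$.

The family $Z$ of Lemma~\ref{cont} contains an element with $\sigma=\frac12$, and a dilation turns any such element into a solution with $k=\ell=1$. This proves (i). Part (ii) now follows from Lemma~\ref{uni}.

\emph{2) Five solutions.} Let $\varrho\ge\varrho_0$ and $\Theta\ge\Theta_0$. We may assume $\max\{m_a,m_b\}=1$. Lemma~\ref{high}, time reversal and the remark following \eqref{xi} give the sign of $\sigma-\frac12$ on six level sets of $\xi$ in $Z$:
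\[
\begin{array}{c|cccccc}
\xi&-1&-\frac17&-s_1&s_1&\frac17&1\\[2pt]\hline
\sigma-\frac12&-&+&-&+&-&+
\end{array}
\]
Let $s<s'$ be two consecutive levels. Suppose that $Z$ has no element with $s<\xi<s'$ and $\sigma=\frac12$. If the sign at $s$ is negative, consider
\[
\{\xi\le s\}\cup\{s\le\xi\le s',\ \sigma\le\tfrac12\}\qquad\text{and}\qquad
\{\xi\ge s'\}\cup\{s\le\xi\le s',\ \sigma\ge\tfrac12\}.
\]
If it is positive, exchange the two inequalities for $\sigma$. These two sets are closed and disjoint, and they cover $Z$. Both are nonempty, because $\xi$ takes the values $\pm1$ on $Z$. This contradicts connectedness.

So each of the five open intervals between consecutive levels contains the asymmetry of a solution with $k=\ell$. Since $\xi$ is invariant under dilations, translations and boosts, we obtain five different solutions of \eqref{FST} with the prescribed data.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cauchy}]
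(i) Here $k=\ell=1$ and $1/M\ge\min\{\kappa_a,\kappa_b\}$. By scaling and point reflection we may assume $M=1$ and $m_a\ge\frac12$. Suppose there is a sequence of such solutions with speeds at most $V$ at $t=0$ and $d:=r(0)\to0$. Put $K=e^{\artanh V}$. Let $(u_a,v_a)$ and $(u_b,v_b)$ be the points of the world lines at $t=0$, so that $u_b-u_a=v_a-v_b=d$. Lemma~\ref{kink}(c) and time reversal give $S_0,R_0\ge1/(2K^3)$.

If $v_0\ge v_a$, then $q\le h\le p(v_a)\le K$ on $[v_b,v_a]$, and so $S_0\le S(v_a)\le(1+K^2)d$. This is impossible for small $d$, and $v_0\le v_b$ is excluded in the same way. Hence $v_b<v_0<v_a$ and
\begin{equation}\label{S0d}
S_0=d+\int_{v_0}^{v_a}p^2\,dv+\int_{v_b}^{v_0}q^2\,dv\le(1+h^2)d.
\end{equation}
Thus $h\to\infty$, and by time reversal $h^*\to\infty$. Since $d\mu=y^2d\nu_a^*$, equation \eqref{meas} and Lemma~\ref{kink}(a) give
\[
\frac12\Big(\frac1K-\frac1h\Big)\le m_a\big(y(u_a)-y_-\big)\le K^2|\nu^*|+|\nu|\le\frac{K^2}{R_0}+\frac1{S_0}+o(1).
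\]
So $\min\{R_0,S_0\}$ is bounded. After reversing time where necessary, $S_0$ is bounded. But then the identity in \eqref{S0d} and Lemma~\ref{kink}(b) yield $S_0\le d+4S_0^2d+2S_0^2/h\to0$, a contradiction.

(ii) By Theorem~\ref{main}(iii) there is a global solution with $\xi\neq0$. The rapidities attained by both charges form a bounded open interval $J$, which is nonempty because $R$ has a minimum. For $\vartheta\in J$ let $(u_a,v_a)$ and $(u_b,v_b)$ be the points of the two world lines with rapidity $\vartheta$. As $\vartheta$ increases, the first point moves to the future and the second to the past. At each end of $J$ at least one of them escapes to infinity. Hence the continuous function
\[
e^{\vartheta}(u_a-u_b)+e^{-\vartheta}(v_a-v_b)
\]
runs from $-\infty$ to $\infty$ and has a zero. At that $\vartheta$ the two points are simultaneous in their common rest frame. After a boost and a translation, the solution therefore has Cauchy data of the stated form. Its time reverse has the same Cauchy data and asymmetry $-\xi\ne\xi$.
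\end{proof}

\subsection{Proof of Lemma~\ref{uni}}\label{secuni}

In this section all constants depend only on $\Theta_1$. Spatial reflection exchanges the charges and preserves $\Theta$. Combining it with a boost and a dilation, we may assume $\kappa_a=1$ and $\kappa_b=\varrho$. Put $U=\tanh\Theta$ and $\varepsilon=\varrho U\le\varepsilon_1$.

\emph{1) Rescaling and a priori bounds.} By Lemma~\ref{balance}, the outgoing rapidities of $a$ and $b$ are $\Theta-\psi$ and $-\psi$, where
\[
e^\psi=\frac{1+\varrho e^\Theta}{1+\varrho e^{-\Theta}}.
\]
Thus $0<\psi\le\min\{\Theta,2\varrho\sinh\Theta\}$. So all speeds are at most $U$, and $|\dot b|\le C\varepsilon$.

Replace $a(t),b(t)$ by $U^2a(t/U^3),U^2b(t/U^3)$, keeping the names $a,b,r,D_i^\pm$ for the rescaled distances. Then
\[
\dot a(-\infty)=-1,\quad\dot b(-\infty)=0,\quad|\dot a|,|\dot b|\le1,\quad|\dot b|\le C\varrho,\quad t_i^\pm=t\pm UD_i^\pm.
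\]
With $H(s)=(1-s^2)^{3/2}$ and Lemma~\ref{gap}, the equations become
\begin{equation}\label{resc}
r^2\ddot a=H(U\dot a)(1+e_a),\qquad r^2\ddot b=-\varrho(1+e_b),
\end{equation}
where
\begin{align*}
1+e_a&=\frac12\sum_\pm\frac{1\mp U\dot b(t_2^\pm)}{1\pm U\dot b(t_2^\pm)}\Big(1\pm U\int_0^1\dot b(t\pm sUD_2^\pm)\,ds\Big)^2,\\
1+e_b&=\frac{H(U\dot b)}2\sum_\pm\frac{1\pm U\dot a(t_1^\pm)}{1\mp U\dot a(t_1^\pm)}\Big(1\mp U\int_0^1\dot a(t\pm sUD_1^\pm)\,ds\Big)^2.
\end{align*}
Thus $e_a$ and $e_b$ are smooth functions of finitely many arguments in $[-\tanh\Theta_1,\tanh\Theta_1]$, and they vanish when all arguments do. In particular $|e_a|\le C\varepsilon$, $|e_b|\le CU$ and $\ddot r\asymp r^{-2}$.

Translate the solution so that $\dot r(0)=0$ and $b(0)=0$. Multiplying $\ddot r\asymp r^{-2}$ by $\dot r$ and integrating gives $\dot r^2\asymp1/r(0)-1/r$. Letting $t\to-\infty$, we find $r(0)\asymp1$. Then $\ddot r\ge c$ on $[-1,1]$, and convexity gives
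\begin{equation}\label{apr}
r\asymp1+|t|,\qquad|\ddot a|\le C(1+|t|)^{-2},\qquad|\ddot b|\le C\varrho(1+|t|)^{-2}.
\end{equation}
For small $\varepsilon_1$, the quantity $U|\dot r|\le U+C\varepsilon$ stays away from $1$. We may then write
\begin{equation}\label{rel}
r^2\ddot r=g(\dot r)+\mathcal E,\qquad g(s):=H(Us)+\varrho,
\end{equation}
with
\[
\mathcal E=U\dot b\int_0^1H'(U\dot r+sU\dot b)\,ds+H(U\dot a)e_a+\varrho e_b.
\]
On the relevant range $g\asymp1$ and $|g'|\le C$. Also $|\mathcal E|\le C\varepsilon$.

\emph{2) The delayed terms.} Take two such solutions, and let $\delta$ denote the difference of corresponding quantities at the same $t$. Put
\[
n_r=|\delta r(0)|+\|\delta\dot r\|_\infty,\qquad n_b=\varrho^{-1}\|\delta\dot b\|_\infty,\qquad n=n_r+n_b<\infty.
\]
Then $|\delta r|\le(1+|t|)n_r$ and $|\delta a|+|\delta b|\le C(1+|t|)(n_r+\varrho n_b)$. Subtracting the equations $D_2^\pm=a(t)-b(t\pm UD_2^\pm)$ for the two solutions, and likewise those for $D_1^\pm$, gives
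\[
|\delta D_i^\pm|\le C(1+|t|)(n_r+\varrho n_b).
\]
For $s\in[0,1]$, every time $t'$ between the two values of $t\pm sUD_i^\pm$ lies between $t$ and $t_i^\pm$ for one of the solutions. So $1+|t'|\asymp1+|t|$ by Lemma~\ref{gap} and \eqref{apr}. The bounds on the accelerations in \eqref{apr} therefore give
\[
\big|\delta[\dot a(t\pm sUD_1^\pm)]\big|\le C(n_r+\varrho n_b),\qquad
\big|\delta[\dot b(t\pm sUD_2^\pm)]\big|\le C\varrho n.
\]
Consequently
\begin{equation}\label{lip}
|\delta e_a|\le C\varepsilon n,\qquad|\delta e_b|\le CU(n_r+\varrho n_b),\qquad|\delta\mathcal E|\le C\varepsilon n.
\end{equation}

\emph{3) Closing the estimate.} Let $W(s)=\int_0^sx\,dx/g(x)$. By \eqref{rel}, the derivative of $W(\dot r)+1/r$ is $\dot r\mathcal E/(g(\dot r)r^2)$. Hence
\[
\frac1{r(0)}=W(-1)+\int_{-\infty}^0\frac{\dot r\,\mathcal E}{g(\dot r)\,r^2}\,dt.
\]
The term $W(-1)$ is the same for both solutions. So \eqref{apr}, \eqref{lip} and $|\mathcal E|\le C\varepsilon$ imply $|\delta r(0)|\le C\varepsilon n$. Next, \eqref{rel} gives
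\[
|\delta\ddot r|\le\frac C{(1+|t|)^2}\Big(|\delta\dot r|+\frac{|\delta r|}{1+|t|}+\varepsilon n\Big),\qquad\delta\dot r(0)=0.
\]
Apply Gronwall's inequality, on each half-line, to $|\delta r(0)|+\sup_{0\le s\le1}|\delta\dot r(st)|$. This yields $n_r\le C\varepsilon n$. Finally, integrating the second equation of \eqref{resc} from $-\infty$ and using \eqref{lip}, we get
\[
n_b\le Cn_r+CU(n_r+\varrho n_b)\le C\varepsilon n.
\]
Thus $n\le C\varepsilon n$. If $\varepsilon_1$ is small, then $n=0$ and the two solutions coincide.\qed

\subsection{Proof of Lemma~\ref{high}}\label{sechigh}

Fix $s\in(0,1)$ and consider a sequence of normalized solutions of \eqref{W} with
\[
\xi=s,\qquad m_a,m_b\to1,\qquad\Theta\to\infty.
\]
We show that $\ell/k$ converges along a subsequence, and we compare the limit with $1$. The sequence index is suppressed. Constants may depend on $s$, and all estimates are meant for sufficiently late terms of the sequence. By the normalization, $R\ge R_0=2$, $h^*=1$, $v_0\in(-1,1)$ and $h\ge1$. Put
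\[
u_1:=\alpha(v_0)=-\int_{v_0}^1p^2\,dv,\qquad u_2:=\beta(v_0)=\int_{-1}^{v_0}q^2\,dv.
\]
Then $u_1\le v_0-1$, $u_2\ge v_0+1$ and $S_0=u_2-u_1\ge2$.

\emph{1) Bounds on the total masses.} Lemma~\ref{kink}(c), applied with $K=1$ to the two points with $u=0$, gives $\ell/S_0\le2M$. Hence $|\nu|\le3M$ by Lemma~\ref{kink}(a). By \eqref{meas}, $\mu(u\le0)\le m_a$ and $\mu(u\ge0)\le m_b$. Now \eqref{cons} shows that $y,z\le C$, and therefore $y_-=z_-e^{-\Theta}\le Ce^{-\Theta}$. Since $y_+\ge1$, we get $|\mu|+|\nu|\asymp1$. By \eqref{xi}, $|\nu|\ge s(|\mu|+|\nu|)$. In summary,
\begin{equation}\label{step1}
y,z\le C,\qquad|\mu|\le C,\qquad|\nu|\asymp1,\qquad|\mu^*|+|\nu^*|=m_a(p_--p_+)\to\infty.
\end{equation}

\emph{2) $h$ tends to infinity.} By \eqref{meas},
\[
|\mu^*|=\mu^*(v\ge v_0)+\mu^*(v\le v_0)\le Mh.
\]
By Lemma~\ref{kink}(a), $|\nu^*|\le k/2+M$. If $v_0\le0$, then $u_1\le-1$, and
\[
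m_ah\ge\nu_a^*(u\ge u_1)\ge k\int_{-1}^0\frac{z^2}{R^2}\,du\ge ck,
\]
because $z\ge1$ and $R\le C$ on $[-1,0]$. If $v_0\ge0$, then $u_2\ge1$, and in the same way $m_bh\ge\nu_b^*(u\le u_2)\ge ck$. So $|\mu^*|+|\nu^*|\le Ch$, and \eqref{step1} forces $h\to\infty$.

\emph{3) $\nu_a$ and $\nu_b$ concentrate.} By Lemma~\ref{kink}(a) we now have $\ell/S_0=|\nu|+o(1)\asymp1$. Lemma~\ref{kink}(b) then gives $S_0=u_2-u_1\le C+CS_0/h$. Hence $S_0\asymp1$ and $\ell\asymp1$. Using Lemma~\ref{kink}(b) once more,
\[
\alpha(v_0+1/h)-u_1\le C/h,\qquad S(v_0+1/h)\ge S_0+h-C/h.
\]
By Lemma~\ref{kink}(a), all of $\nu_a$ except a mass $O(1/h)$ therefore lies on the part of the world line of $a$ with $u_1\le u\le u_1+C/h$. By point reflection, all of $\nu_b$ except a mass $O(1/h)$ lies on the part of the world line of $b$ with $u_2-C/h\le u\le u_2$.

Let $G(u):=\mu((-\infty,u])$. Since $y(u_1)=z(u_2)=1/h$, equation \eqref{meas} gives $G(u_1)=O(1/h)$ and $G(u_2)=|\mu|+O(1/h)$. For $u_1+C/h\le u\le u_2-C/h$ it gives
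\begin{equation}\label{yz}
m_ay(u)=|\nu|+G(u)+O(1/h),\qquad m_bz(u)=|\nu|+|\mu|-G(u)+O(1/h).
\end{equation}
This interval has length at least $1$, and on it $y,z\ge c$ and $R\le C$. So $k\le C|\mu|\le C$, and hence $|\nu^*|\le C$. By \eqref{step1}, the second fraction in \eqref{xi} tends to zero. Thus
\begin{equation}\label{frac}
\frac{|\nu|}{|\mu|+|\nu|}\to s.
\end{equation}

\emph{4) The limit problem.} The functions $G$ are uniformly bounded and uniformly Lipschitz, since $G'=ky^2z^2/R^2\le C$. Pass to a subsequence along which $k,\ell,u_1,u_2,|\mu|,|\nu|$ converge and $G$ converges locally uniformly. We keep the same letters for the limits. By \eqref{yz}, $y$ and $z$ converge boundedly and pointwise on $(u_1,u_2)$. Since $u_1\le0\le u_2$ and $R(u)=2+\int_0^u(y^2-z^2)$, the functions $R$ converge uniformly there. Before the limit we also have $A(u_1)=v_0=B(u_2)$, that is, $R(u_1)=\int_{u_1}^{u_2}z^2\,du$.

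By dominated convergence, the limits extend to positive $C^1$ functions on $[u_1,u_2]$ with
\begin{equation}\label{limit}
\begin{gathered}
y'=-z'=k\frac{y^2z^2}{R^2},\qquad R'=y^2-z^2,\\
y(u_1)=z(u_2)=\frac\ell{u_2-u_1},\qquad R(u_1)=\int_{u_1}^{u_2}z^2\,du.
\end{gathered}
\end{equation}
By \eqref{yz} and \eqref{frac}, $y(u_1)/y(u_2)=s<1$. In particular $k>0$.

\emph{5) Solution of the limit problem.} The sum $y+z$ is constant, and \eqref{limit} is invariant under boosts. So we may assume $y=1+\omega$ and $z=1-\omega$, where $\omega$ increases from $-w$ to $w$ and
\[
w=\frac{1-s}{1+s}\in(0,1).
\]
The quantity $1/y+1/z+k/R$ is also constant. It exceeds $2/(1-w^2)$, so it equals $2/(1-\gamma^2)$ for some $\gamma\in(w,1)$. Abbreviate $E=1-\gamma^2$, $\Delta=\gamma^2-w^2$ and
\begin{equation}\label{X}
X=\int_0^w\frac{d\omega}{(\gamma^2-\omega^2)^2}=\frac w{2\gamma^2\Delta}+\frac{\artanh(w/\gamma)}{2\gamma^3}.
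\end{equation}
We will also use
\begin{equation}\label{ints}
\int_0^w\frac{1+\omega^2}{(\gamma^2-\omega^2)^2}\,d\omega=EX+\frac w\Delta,\qquad
\int_0^w\frac{2\omega}{(\gamma^2-\omega^2)^2}\,d\omega=\frac{w^2}{\gamma^2\Delta}.
\end{equation}
From the constant of motion and \eqref{limit},
\[
R=\frac{kE(1-\omega^2)}{2(\gamma^2-\omega^2)},\qquad du=\frac{kE^2\,d\omega}{4(\gamma^2-\omega^2)^2}.
\]
Hence $u_2-u_1=kE^2X/2$, and the condition on $y(u_1)$ reads $\ell/k=(1-w)E^2X/2$. By \eqref{ints}, the condition on $R(u_1)$ reads $(1-w^2)/\Delta=E^2X+Ew/\Delta$. Since $1-w^2=E+\Delta$, the two conditions are equivalent to
\begin{equation}\label{F}
F(\gamma):=E^2X-1-(1-w)\frac E\Delta=0,\qquad
\frac\ell k=\frac{1-w}2\Big(1+(1-w)\frac E\Delta\Big).
\end{equation}

Now regard these expressions as functions of $\gamma\in(w,1)$, with $w$ fixed. By \eqref{ints},
\[
1+\gamma^2F(\gamma)=(1-\gamma^2)\int_0^w\frac{\gamma^2(1-\omega)^2}{(\gamma^2-\omega^2)^2}\,d\omega,
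\]
and the right-hand side is strictly decreasing in $\gamma$. So $F$ is positive to the left of its zero and negative to the right. The expression for $\ell/k$ in \eqref{F} is strictly decreasing as well. It equals $1$ at the point $\gamma_*\in(w,1)$ given by
\[
\gamma_*^2=\frac{1-2w+2w^2+w^3}{j},\qquad j:=2-w+w^2,
\]
where
\[
E=\frac{(1-w)(1+w)^2}j,\qquad\Delta=\frac{(1-w)^3(1+w)}j.
\]
It follows that $\ell-k$ and $F(\gamma_*)$ have opposite signs.

At $\gamma_*$ we have $2(1-w)F=2(1-w)E^2X-4$. Insert \eqref{X} and use the identity
\[
w(1+w)^3-4(1-2w+2w^2+w^3)=-(1-w)^2(4-w-w^2).
\]
This gives
\[
2(1-w)F(\gamma_*)=\frac{(1-w)^2(4-w-w^2)}{\gamma_*^2\,j}\,\big(\Gamma(w)-1\big),\qquad
\Gamma(w):=\frac{(1-w)(1+w)^4\artanh(w/\gamma_*)}{\gamma_*\,j\,(4-w-w^2)}.
\]
Therefore, in the limit, $\ell<k$ if $\Gamma(w)>1$, and $\ell>k$ if $\Gamma(w)<1$.

\emph{6) The two signs.} Note that $\artanh(w/\gamma_*)=\frac12\ln\big((\gamma_*+w)^2/\Delta\big)$. For $s=\frac17$ we have $w=\frac34$, $\gamma_*^2=\frac{67}{116}<\frac{16}{25}$ and $\Delta=\frac7{464}$. So
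\[
\artanh(w/\gamma_*)>\frac12\ln\frac{4w^2}\Delta=\frac12\ln\frac{1044}7>2,\qquad
\Gamma\big(\tfrac34\big)>\frac{2401}{4988}\cdot\frac54\cdot2>1.
\]
As $w\to1$ we have $\gamma_*\to1$ and $\Delta\asymp(1-w)^3$, so $\Gamma(w)=O\big((1-w)|\ln(1-w)|\big)\to0$. Fix $s_1\in(0,\frac17)$ so small that $\Gamma(w)<1$ for the corresponding $w$.

If the lemma failed for this $s_1$ and all choices of $\varrho_0$ and $\Theta_0$, there would be a sequence as above with either $s=\frac17$ and $\ell\ge k$, or $s=s_1$ and $\ell\le k$. Both contradict the strict inequalities just found for the limit.\qed

\end{document}
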